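# Anderson localization and the limit law of characteristic polynomial extremes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruun and Evangelou proposed, on numerical evidence, that the maximum of the centred log-characteristic polynomial follows a Generalized Extreme Value (GEV) law whose shape parameter ξ is positive for localized waves and negative for delocalized waves. We determine the limit law of this maximum for the Anderson model with uniform disorder, in every dimension and at every disorder strength. Divided by the square root of the volume, it converges to the maximum of a continuous Gaussian process. The limit is never a GEV law, and its extreme value index is ξ = 0 whatever the spectral type. The proof uses no localization input. It rests on a positive commutator estimate in the space of disorder configurations.

## I. Introduction

The maximum of the characteristic polynomial condenses the fluctuations of a whole spectrum into one number. Bruun and Evangelou [1] fitted GEV laws to this maximum, with applications to climate extremes in mind. They found a Fréchet tail (ξ > 0) for the localized Anderson chain and a Weibull tail (ξ < 0) for the Gaussian unitary ensemble (GUE). They concluded that ξ changes sign at the Anderson transition.

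This conclusion assumes that a GEV law applies. The extremal types theorem does not guarantee that, because the maximum is taken over a correlated field in the energy. Here we find the actual limit law, both for their chain and for its extension to any dimension. The limit has a Gaussian upper tail on both sides of any mobility edge.

## II. Relation between random matrix extremes and lattice disorder

For the GUE the log-characteristic polynomial is log-correlated. Fyodorov and Simm [2] predicted the law of its maximum, which has order log N [3]. Extensions cover Jacobi matrices with growing coefficients [4] and Wigner matrices [5]. The limit law for circular ensembles has now been identified [6].

For the Anderson model, central limit theorems are known for the counting function in one dimension [7], for smooth or polynomial statistics [8,9], and for mesoscopic counts under localization [10]. Su [11] recently treated fluctuations of the counting function in two dimensions. Concentration bounds uniform in the energy appear in [12]. Martin, Majumdar and Foini [13] describe the log-characteristic polynomial of independent phases by a Brownian bridge, expect its maximum to follow that bridge, and apply this picture to the Anderson chain. We know of no earlier proof of a limit law for the maximum in the Anderson model.

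The difficulty is to control all energies at once, down to the level spacing, without decay of the Green function. Our starting point is that a wave needs a long time to cross a large block, so it must be sensitive to the potential there. We turn this into a Mourre estimate and a complex deformation [15] acting on the random variables. The one-variable Loewner argument used below is classical, and its multivariable kernels occur in [16]. We also borrow the forward–backward martingale decomposition [17] and the lattice cone argument, used for example in [18].

## III. Hamiltonian, characteristic polynomial and extremes

Fix $d\ge1$ and $W>0$. Let $\Lambda\subset\mathbb Z^d$ be a cube with $N$ sites and open boundaries. Measuring energy in units of $W/2$, the Anderson Hamiltonian is
$$
(Hu)_x=a\sum_{y\in\Lambda,\ y\sim x}u_y+V_xu_x,\qquad a=2/W,
$$
where the $V_x$ are independent and uniform on $[-1,1]$. Put $D_N(E)=\det(E-H)$. For a compact interval $I$ of positive length, define
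$$
M_N=2\sup_{E\in I}\big\{\log|D_N(E)|-\mathbb E\log|D_N(E)|\big\}.
$$
The observable of [1] is the case $d=1$, $I=[-2a,2a]$. For $\operatorname{Im}z>0$, write $G(z)=(H-z)^{-1}$ and
$$
X_N(z)=\operatorname{tr}\log(H-z)-\mathbb E\operatorname{tr}\log(H-z).
$$

**Theorem.** *For every $d$, $W$ and $I$ the following hold as $N\to\infty$.*

**(a)** *The process $N^{-1/2}X_N(E+i/N)$ converges in law in $C(I;\mathbb C)$ to a continuous centred Gaussian process $Z(E)$.*

**(b)** *Put $\mathcal G=\operatorname{Re}Z$ and $\mathcal M=2\max_I\mathcal G$. Then*
$$
M_N/\sqrt N\ \Longrightarrow\ \mathcal M,\qquad \mathbb EM_N/\sqrt N\to\mathbb E\mathcal M>0.
$$

**(c)** *The number $\sigma^2=\max_I\operatorname{Var}\mathcal G(E)$ is positive. As $t\to\infty$, for each real $y$,*
$$
\log\mathbb P(\mathcal M>t)\sim-\frac{t^2}{8\sigma^2},\qquad
\frac{\mathbb P(\mathcal M>t+4\sigma^2y/t)}{\mathbb P(\mathcal M>t)}\to e^{-y}. \tag{1}
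$$
*Thus no affine rescaling of $M_N$ converges to a GEV law, and $\mathcal M$ has extreme value index $\xi=0$.*

The covariance of $\mathcal G$ is given in (10). Constants $c,C$ may depend on $d,W,I$, but not on $N$. Distances between sites are taken in the maximum norm.

We use three standard estimates.

* **Wegner–Minami bounds** [19]. The number $n(U)$ of eigenvalues in an interval $U$ satisfies $\mathbb E[n(n-1)\cdots(n-p+1)]\le(CN|U|)^p$. A dyadic decomposition then gives
$$
\|\operatorname{Im}\operatorname{tr}G(z)\|_p\le C_p(N+1/\operatorname{Im}z). \tag{2}
$$
* **Combes–Thomas bound** [20]. For $\eta=\operatorname{Im}z\le2$ and $n=1,2$, we have $|(G^n)_{xy}|\le C\eta^{-n}e^{-c\eta|x-y|}$.
* **Burkholder–Rosenthal inequality.** For $p\ge2$, a martingale starting at zero, with jumps bounded by $C$, satisfies $\|M_t\|_p\le C_p(\|\langle M\rangle_t\|_{p/2}^{1/2}+1)$.

## IV. Wave scattering and extreme fluctuations

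### A. Scattering by the disorder

Let $\Omega=[-1,1]^\Lambda$ with the uniform probability measure. We regard $H$ as an operator on $L^2(\Omega)\otimes\mathbb C^\Lambda$. Put
$$
\psi_x=1-V_x^2,\qquad \psi=\operatorname{diag}(\psi_x),\qquad \ell_x=\psi_x\frac{\partial}{\partial V_x}-V_x .
$$
Each $\ell_x$ is skew-adjoint, and $[\ell_x,V_x]=\psi_x$.

**Proposition 1.** *Every real energy has an open neighbourhood $I_0$ with the following property. For all large cubes there is an operator on $L^2(\Omega)$,*
$$
K=\sum_jK_j,\qquad K_j=\sum_{x\in B_j}c_{jx}\ell_x+R_j,\qquad \sum_jc_{jx}=1,\qquad K_j1=0,
$$
*such that*
$$
[K,H]\ge\tfrac12\psi-C(H-E)^2\qquad(E\in I_0). \tag{3}
$$
*The blocks $B_j$ have bounded diameter and bounded overlap. Each $R_j$ is an integral operator in the variables of $B_j$ with a real antisymmetric polynomial kernel. Up to translation, the $K_j$ belong to a finite list independent of $N$.*

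The proof is in the Supplemental material. The weight $\psi$ vanishes at $V_x=\pm1$, and the next lemma deals with this.

**Lemma 2.** *Fix $k\ge1$ and $0<\delta\le1$, and let $\Lambda$ be large. Let $u$ be Hilbert-space valued and put $r=(H-E)u$. Suppose that fewer than $k$ sites within distance $2k$ of $x$ have $\psi_y<\delta$. Then*
$$
|u_x|^2\le C_k\sum_{|y-x|\le2k}\big(\delta^{-1}\psi_y|u_y|^2+|r_y|^2\big).
$$

*Proof.* Choose a coordinate direction $e$ with $x+2ke\in\Lambda$, and set $x_0=x$. The equation at $x_i+e$ gives a site $x_{i+1}$, one or two steps further in direction $e$ and within distance 2 of $x_i$, such that
$$
|u_{x_i}|\le C(|u_{x_{i+1}}|+|r_{x_i+e}|).
$$
One of the distinct sites $x_0,\dots,x_{k-1}$ has $\psi\ge\delta$. ∎

### B. Fluctuations of low degree

Expand functions on $\Omega$ in products of Legendre polynomials. Let $\mathcal D$ multiply each product by its total degree, and let $\Pi_m$ project onto degrees at most $m$. For $0<\eta\le1$, put
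$$
g_z=\eta\,\big(\operatorname{tr}G(z)-\mathbb E\operatorname{tr}G(z)\big),\qquad
S_\eta=\{z:\operatorname{dist}(\operatorname{Re}z,I)\le1,\ \eta/2\le\operatorname{Im}z\le3\eta/2\}.
$$

**Proposition 3.** *For $m=\lceil\eta^{-1/10}\rceil$ and $z\in S_\eta$, we have $\|\Pi_mg_z\|_2\le C\sqrt N\,\eta^{3/5}$.*

*Proof.* By compactness we may assume $E=\operatorname{Re}z\in I_0$. Put $\delta=1/m$ and $k=20(d+3)$. Define $b=\operatorname{diag}(b_x)$ by
$$
b_x=\sum_Y\prod_{y\in Y}\frac{2\delta}{\delta+\psi_y},
$$
where $Y$ runs over the $k$-element sets of sites within distance $2k$ of $x$. Each factor has second moment at most $4\delta$, so $\|b_x\|_2\le C\delta^{k/2}$. Also $b_x\ge1$ whenever the hypothesis of Lemma 2 fails. Summing that lemma over $x$ and using (3) gives
$$
[K,H]+b\ge c\delta-C(H-E)^2. \tag{4}
$$

*Deformation of operators.* Write $K=K_0+R$, with $K_0=\sum_x\ell_x$. The unitary group of $K_0$ is
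$$
(e^{sK_0}f)(V)=f(V^s)\prod_x(\cosh s+V_x\sinh s)^{-1},\qquad
v^s=\frac{v\cosh s+\sinh s}{\cosh s+v\sinh s}.
$$
For complex $|s|\le1/4$, the quantity $1-(v^s)^2=(1-v^2)(\cosh s+v\sinh s)^{-2}$ has nonnegative real part. Therefore, for $O=V_x$, $b_x$ or $R_j$, the conjugate $O^0(s)=e^{sK_0}Oe^{-sK_0}$ is analytic in this disc. It is bounded uniformly in $\delta$ and $N$, and it acts on the same variables as $O$.

The Dyson series reads
$$
e^{sK}Oe^{-sK}=\sum_{n\ge0}\int_{0\le s_1\le\dots\le s_n\le s}[R^0(s_1),\dots[R^0(s_n),O^0(s)]\dots]\,ds_1\cdots ds_n.
$$
Each commutator enlarges the support by a bounded number of sites. Hence the $n$th integrand contains at most $C^nn!$ nonzero local terms, and the series converges on a complex disc independent of $N$ and $\delta$.

Put $\tilde H=H-i\epsilon b$ and $\tilde H(s)=e^{sK}\tilde He^{-sK}$. The hopping commutes with $K$, and the remaining terms are diagonal in $x$. Cauchy's estimates therefore give, in operator norm,
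$$
\tilde H(-i\epsilon)=H-i\epsilon([K,H]+b)+O(\epsilon^2).
$$
For a unit vector $u$, let $\rho=\|(\tilde H(-i\epsilon)-z)u\|$. Then $\|(H-E)u\|\le\rho+C\epsilon$. Taking the imaginary part of the quadratic form and using (4),
$$
\rho\ge c\epsilon\delta-C\epsilon(\rho+C\epsilon)^2-C\epsilon^2 .
$$
Choose $\epsilon=c'\delta$ with $c'$ small. Then either $\rho>\epsilon$ or $\rho\ge c\epsilon\delta/2$, so $\rho\ge c''\delta^2$. This holds for all $\operatorname{Im}z>0$, and the operator is invertible when $\operatorname{Im}z$ is large. By continuity,
$$
\|(\tilde H(-i\epsilon)-z)^{-1}\|\le Cm^2\qquad(\operatorname{Re}z\in I_0,\ \operatorname{Im}z>0). \tag{5}
$$

*Deformation of polynomials.* In the Legendre basis, $\ell_x$ is tridiagonal with entries $O(n+1)$ in row $n$. Let $\mathcal D_j$ be the degree in the variables of $B_j$. Since $K_j$ is skew-symmetric and annihilates the kernel of $\mathcal D_j$,
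$$
|\langle\varphi',K_j\varphi\rangle|\le C\|\mathcal D_j^{1/2}\varphi'\|\,\|\mathcal D_j^{1/2}\varphi\|.
$$
Moreover $\sum_j\mathcal D_j\le C\mathcal D$, and $K$ raises degrees by a bounded amount. It follows that $\|K\varphi\|\le C(n+1)\|\varphi\|$ for $\varphi$ of degree at most $n$. Summing the exponential series gives, for $\deg\varphi\le m+1$ and $|s|\le\epsilon$,
$$
\|e^{sK}\varphi\|\le(1-C\epsilon)^{-m-2}\|\varphi\|\le C\|\varphi\|. \tag{6}
$$

Put $\tilde G=(\tilde H-z)^{-1}$. Because $e^{sK}1=1$, for real $s$ we have
$$
\mathbb E[\bar\varphi\,(\tilde G^2)_{xx}]
=\big\langle e^{\bar sK}\varphi\otimes e_x,\ (\tilde H(s)-z)^{-2}\,1\otimes e_x\big\rangle .
$$
Continue this identity to $s=-i\epsilon$ at large $\operatorname{Im}z$, and then continue in $z$. By (5) and (6), $\|\Pi_{m+1}(\tilde G^2)_{xx}\|_2\le Cm^4$.

*Removal of $b$.* The resolvent identity gives $\tilde G^2-G^2=i\epsilon(G^2b\tilde G+Gb\tilde G^2)$. Using $\|\tilde G\|\le2/\eta$ and the Combes–Thomas bound, the diagonal entries of this difference have $L^2$ norm at most $C\eta^{-3-d}\delta^{k/2}\le C$. Hence
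$$
\|\Pi_{m+1}(G^2)_{xx}\|_2\le Cm^4. \tag{7}
$$

*Passage to the trace.* Let $f=\Pi_mg_z$ and $\mathcal L=-\sum_x\partial_x\psi_x\partial_x$. The operator $\mathcal L$ is diagonal in the Legendre basis, and $\mathcal L\ge2$ on centred functions. Integration by parts gives
$$
\|f\|_2^2=\sum_x\langle\partial_xg_z,\ \psi_x\partial_x\mathcal L^{-1}f\rangle .
$$
The right-hand factors have degree at most $m+1$. Their squared norms sum to at most $\langle f,\mathcal L^{-1}f\rangle\le\|f\|_2^2$. Since $\partial_xg_z=-\eta(G^2)_{xx}$, Cauchy–Schwarz and (7) give $\|f\|_2\le C\sqrt N\eta m^4$. ∎

### C. Fluctuations of high degree

**Proposition 4.** *For $1/N\le\eta\le1$,*
$$
\Big\|\sup_{E\in I}|g_{E+i\eta}|\Big\|_2\le C\sqrt N\,\eta^{1/50}. \tag{8}
$$

*Proof.* Represent $V_x$ as the height of a uniform point on the unit sphere $S^2$. The Poisson semigroup of the sphere multiplies harmonics of degree $n$ by $e^{-nt}$. It describes a reversible jump process with rate $dS(p')/(2\pi|p-p'|^3)$. Running independent copies at all sites gives a stationary process $V(t)$ with semigroup $P_t=e^{-t\mathcal D}$.

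We first bound the jump rate of the height. For heights $v=\cos\vartheta$ and $v'=\cos\vartheta'$, and azimuth difference $\phi$,
$$
|p-p'|^2=\alpha^2\cos^2(\phi/2)+\beta^2\sin^2(\phi/2).
$$
Here $\alpha=2|\sin\frac{\vartheta-\vartheta'}2|$ and $\beta=2\sin\frac{\vartheta+\vartheta'}2$, so $\alpha\le\beta\le2$ and $\alpha\beta=2|v-v'|$. The mean of $|p-p'|^{-2}$ over $\phi$ is $1/(\alpha\beta)$. The rate from $v$ to $v'$ is therefore at most $1/(\alpha^2\beta)\le1/(2(v-v')^2)$.

Changing $V_x$ by $s$ changes $\operatorname{tr}G$ by $-s(G^2)_{xx}/(1+sG_{xx})$. Also $\operatorname{Im}z\,|(G^2)_{xx}|\le\operatorname{Im}G_{xx}$. For $z\in S_\eta$, the jump of $g_z$ thus has size at most
$$
\frac{2|s|\operatorname{Im}G_{xx}}{|1+sG_{xx}|}\le2.
$$
We have $\int_{\mathbb R}|1+sG_{xx}|^{-2}ds=\pi/\operatorname{Im}G_{xx}$. Hence the martingale
$$
M_t=g_z(V(t))-g_z(V(0))+\int_0^t\mathcal Dg_z(V(\tau))\,d\tau
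$$
has bracket at most $C\int_0^t\operatorname{Im}\operatorname{tr}G\,d\tau$.

The corresponding variable $\hat M_t$ for the reversed path has the same law, and $M_t-\hat M_t=2[g_z(V(t))-g_z(V(0))]$. Take $t=\eta^{1/20}$ and $p=200$. Conditioning on $V(0)$, and using (2) and Burkholder–Rosenthal,
$$
\|g_z-P_tg_z\|_p\le C(\sqrt{Nt}+1)\le C\sqrt N\eta^{1/40}.
$$
The bound on the jumps also gives $\|g_z\|_2\le C\sqrt N$, by the Efron–Stein inequality. Proposition 3 then yields
$$
\|P_tg_z\|_2\le\|\Pi_mg_z\|_2+e^{-tm}\|g_z\|_2\le C\sqrt N\eta^{3/5}.
$$

Both $P_tg_z$ and $g_z-P_tg_z$ are holomorphic in $z$. Any holomorphic $f$ satisfies
$$
\sup_{E\in I}|f(E+i\eta)|^q\le C\eta^{-2}\int_{S_\eta}|f|^q,
$$
and $S_\eta$ has area $O(\eta)$. Taking the supremum therefore costs a factor $\eta^{-1/q}$. Use $q=200$ for $g_z-P_tg_z$ and $q=2$ for $P_tg_z$. The resulting exponents are $1/50$ and $1/10$. ∎

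### D. The limit of the maximum

*Proof of (a).* For a polynomial $f$, the trace $\operatorname{tr}f(H)$ is a sum of bounded, finitely dependent variables that are stationary away from the boundary. Such traces satisfy a joint central limit theorem with convergence of covariances (see also [9]).

The Poincaré inequality gives $\operatorname{Var}\operatorname{tr}f(H)\le CN\|f'\|_\infty^2$, with the supremum over $[-2da-1,2da+1]$. By approximation, the central limit theorem extends to $C^1$ functions. Cauchy's estimates give tightness in $z$. Thus $N^{-1/2}X_N$ converges in law, locally uniformly in the upper half-plane, to a Gaussian analytic function $Z$.

Integrating (8) gives, for $1/N\le\eta'\le\eta\le1$,
$$
\Big\|\sup_{E\in I}|X_N(E+i\eta)-X_N(E+i\eta')|\Big\|_2\le C\sqrt N\eta^{1/50}. \tag{9}
$$
By Fatou's lemma, $Z$ obeys the same bound without the factor $\sqrt N$. Hence $Z(\cdot+i\eta)$ converges in $L^2$, uniformly on $I$, to a continuous Gaussian process. Now take $\eta'=1/N$ in (9), let $N\to\infty$, and then let $\eta\to0$. This proves (a). ∎

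*The covariance.* If $H^{(x)}$ is $H$ with site $x$ deleted, then $\det(H-z)=\det(H^{(x)}-z)/G_{xx}$. For $\operatorname{Im}z>0$, the entries $G_{xx}$ far from the boundary approach their values on $\mathbb Z^d$ uniformly. On $\mathbb Z^d$, write $G_{00}=1/(V_0-\Sigma(z))$. The function $\Sigma$ is analytic, is independent of $V_0$, and has $\operatorname{Im}\Sigma\ge\operatorname{Im}z$.

Reveal the sites in lexicographic order, with $\sigma$-fields $\mathcal F_{<x}\subset\mathcal F_{\le x}$. The martingale decomposition gives
$$
\begin{aligned}
\operatorname{Cov}(\mathcal G(E),\mathcal G(E'))&=\lim_{\eta\downarrow0}\mathbb E\big[\Delta(E+i\eta)\Delta(E'+i\eta)\big],\\
\Delta(z)&=\big(\mathbb E[\,\cdot\mid\mathcal F_{\le0}]-\mathbb E[\,\cdot\mid\mathcal F_{<0}]\big)\log|V_0-\Sigma(z)|.
\end{aligned}\tag{10}
$$

*Proof of convergence in (b).* Put
$$
A_N(E)=\log|D_N(E+i/N)|-\log|D_N(E)|\ge0.
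$$
Since $\int_{\mathbb R}\log|1+i\eta/t|\,dt=\pi\eta$, we have $\int_{\mathbb R}A_N=\pi$. The Wegner bound gives $\mathbb EA_N(E)\le C$.

Let $Y_N(E)=\operatorname{Re}X_N(E+i/N)$. The field in the definition of $M_N$ equals $Y_N-A_N+\mathbb EA_N$. Every subinterval of length $h$ contains a point where $A_N\le\pi/h$. If $\omega_N(h)$ is the modulus of continuity of $Y_N$, it follows that
$$
\max_IY_N-\omega_N(h)-\pi/h\ \le\ M_N/2\ \le\ \max_IY_N+C.
$$
Divide by $\sqrt N$, apply (a), and let $h\to0$. This proves convergence in law. By (9) and the Poincaré bound at $\eta=1$, the variables $M_N/\sqrt N$ are bounded in $L^2$. Their means therefore converge. ∎

### E. The extreme value index

We first show that $\mathcal G$ is not almost surely a constant function on $I$. This gives $\sigma>0$. It also gives $\mathbb E\mathcal M>0$, because $\mathbb E\mathcal M\ge\mathbb E|\mathcal G(E)-\mathcal G(E')|$.

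Let $\varphi$ be a polynomial in finitely many $V_y$, with mean zero in the variable $V_0$. The sum $F_\varphi$ of its translates inside $\Lambda$ has variance $O(N)$. The determinant identity gives
$$
N^{-1}\operatorname{Cov}(\operatorname{Re}X_N(z),F_\varphi)\to\mathbb E\big[\varphi\log|V_0-\Sigma(z)|\big].
$$
By Cauchy–Schwarz,
$$
\Big|\mathbb E\Big[\varphi\log\frac{|V_0-\Sigma(z)|}{|V_0-\Sigma(z')|}\Big]\Big|
\le C_\varphi\|\operatorname{Re}Z(z)-\operatorname{Re}Z(z')\|_2. \tag{11}
$$

Suppose that $\mathcal G$ is constant on $I$. For almost every $E,E'$, the boundary values of $\Sigma$ exist and are finite almost surely. The function $v\mapsto\log|v-\zeta|$, minus its mean, is continuous and bounded in $\zeta\in\mathbb C$ as an element of $L^2[-1,1]$. We may therefore let $z\to E$ and $z'\to E'$ in (11).

By density of polynomials, the ratio in (11) is then independent of $V_0$. The monic quadratics $|v-\Sigma(E+i0)|^2$ and $|v-\Sigma(E'+i0)|^2$ are proportional, so the two boundary values are equal. The Luzin–Privalov uniqueness theorem now makes $\Sigma$ constant. This contradicts $\operatorname{Im}\Sigma\ge\operatorname{Im}z$.

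*Proof of (c).* The first relation in (1) follows from the Borell–Tsirelson inequality and the one-point lower bound [21].

Let $\Phi$ be the normal distribution function. By Ehrhard's inequality [21], $Q(t)=\Phi^{-1}(\mathbb P(\mathcal M\le t))$ is concave. The first relation gives $Q(t)\sim t/(2\sigma)$, so the slopes of $Q$ tend to $1/(2\sigma)$. Therefore
$$
Q(t+4\sigma^2y/t)=Q(t)+\frac{y+o(1)}{Q(t)}.
$$
The asymptotics of the normal tail give the second relation. That relation is the criterion for the Gumbel domain of attraction, so $\xi=0$.

A GEV law has a polynomial, exponential or bounded upper tail. None of these agrees with (1). The convergence of types theorem excludes a GEV limit under any other affine rescaling. ∎

## V. Conclusions

At fixed disorder the extremes of the Anderson characteristic polynomial have order $\sqrt N$, and their limit is the maximum of a Gaussian process. In particular, the limit for the localized chain of [1] has no Fréchet tail.

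The theorem holds on every energy interval. It therefore covers the interval of absolutely continuous spectrum established for $d\ge3$ and weak uniform disorder in the recent preprint [14], which our proof does not use. The index is $\xi=0$ there too, so it does not locate the mobility edge. The GUE differs from the lattice models already in scale, $\log N$ against $\sqrt N$, whether or not the lattice states are localized.

We have not computed what a GEV fit returns at finite $N$. Such a fit approximates a law that is not asymptotically GEV, and its shape parameter may still vary with $W$. The superconducting Hamiltonians of [1] and the joint limit $W\to0$, $N\to\infty$ are not covered.

## Supplemental material: the positive commutator

All spaces here are real. The resulting operator inequality extends to their complexifications. Energies lie in a fixed bounded set.

### 1. Blocks

Fix a large integer $L$, and let the side of $\Lambda$ be much larger than $L$. For $j\in\mathbb Z^d$, put $\chi_j(x)=(1-|x-j|/L)_+$. Keep those $j$ for which $\chi_j$ is not identically zero on $\Lambda$. Let
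$$
B_j^\circ=\{x\in\Lambda:|x-j|\le2L\},
$$
and let $B_j$ consist of $B_j^\circ$ and its neighbours in $\Lambda$. There are finitely many shapes up to translation. Every site lies in at most $(5L)^d$ blocks. The sum $\gamma=\sum_j\chi_j(x)$ is independent of $x\in\Lambda$ and is at least $L^d/2$.

Drop the index $j$, and consider functions $u=(u_x)_{x\in B}$ of the variables $V\in[-1,1]^B$. Define
$$
|u|^2=\sum_{x\in B}|u_x|^2,\qquad \mu=\sum_{x\in B}\psi_x|u_x|^2,\qquad r=((H-E)u)|_{B^\circ}.
$$
Let $w$ be the second smallest of the numbers $\psi_x$, $x\in B$. The site with the smallest $\psi_x$ has a neighbour in $B^\circ$. The equation at that neighbour bounds its amplitude by $r$ and the other amplitudes. Hence, with constants independent of $L$,
$$
w|u|^2\le C(\mu+w|r|^2),\qquad
\mathbb Ew^{-3/2}\le\sum_{x\ne y}\mathbb E(\psi_x\psi_y)^{-3/4}\le C|B|^2. \tag{A.1}
$$
Finally, define the kernel
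$$
J_u(V,V')=\sum_{x\in B}(V_x-V_x')\langle u_x(V),u_x(V')\rangle .
$$

### 2. Loewner functions of one variable

**Lemma A.1.** *Let $U$ be a bounded open interval and let $f\in L^2_{\rm loc}(U;\ell^2)$. Suppose that*
$$
\theta(t)-\theta(s)=(t-s)\langle f(s),f(t)\rangle
$$
*for all $s,t$ in a set of full measure. Then $f$ and $\theta$ have real-analytic versions, with $\theta'=|f|^2$. Writing $\varrho=\operatorname{dist}(t,\partial U)$, they satisfy*
$$
|f'(t)|\le|f(t)|/\varrho,\qquad |\theta(t+s)-\theta(t)|\ge\tfrac12|s|\,|f(t)|^2\quad(|s|<\varrho).
$$

*Proof.* Move a Lebesgue point of $f$ in the given set to $0$, and take $\theta(0)=0$. Then $f(0)$ lies in the closed span of the $f(t)$, $t\ne0$. On their span, set $Tf(t)=(f(t)-f(0))/t$. For $s\ne t$,
$$
\langle f(s),Tf(t)\rangle=\frac{s\theta(t)-t\theta(s)}{st(t-s)},
$$
which is symmetric in $s,t$. Thus $T$ is a well-defined real symmetric operator. By von Neumann's theorem its complexification has a self-adjoint extension.

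Let $\nu$ be the spectral measure of $f(0)$ for this extension. Since $(1-tT)f(t)=f(0)$,
$$
|f(t)|^2\ge\int(1-t\lambda)^{-2}\,d\nu(\lambda).
$$
Local integrability and Tonelli's theorem force $\nu$ to be supported in $|\lambda|\le1/\varrho$. Apart from the countably many $t$ for which $1/t$ is an eigenvalue, we obtain for almost every $|t|<\varrho$
$$
f(t)=(1-tT)^{-1}f(0),\qquad \theta(t)=t\int(1-t\lambda)^{-1}d\nu(\lambda).
$$
These formulas give the claims at almost every base point. Continuity extends them to all points. ∎

### 3. A bound on the time spent inside a block

**Lemma A.2.** *Let $u$ be $\ell^2$-valued, with $\mathbb E\mu<\infty$ and $r=0$. Suppose that $J_u(V,V')=\theta(V)-\theta(V')$ almost everywhere, where $\mathbb E\theta=0$. Then*
$$
2\sum_x\chi(x)\,\mathbb E[V_x\theta]=\sum_x\chi(x)\,\mathbb E\psi_x|u_x|^2\le CL^{-1/2}\,\mathbb E\mu . \tag{A.2}
$$

*Proof.* By (A.1), $u$ is locally square integrable in the open cube. Hölder's inequality gives $\|u\|_{6/5}\le C|B|^{2/3}(\mathbb E\mu)^{1/2}$. Averaging $J_u$ over $V'$ gives $|\theta(V)|\le2|u(V)|\,\mathbb E|u|$. Therefore
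$$
\|\theta\|_{6/5}\le C|B|^{4/3}\,\mathbb E\mu.
$$

The identity for $J_u$ is a closed condition on pairs of triples $(V,u(V),\theta(V))$. It consequently holds for all pairs in the support of their law, and hence for all $V,V'$ in one set of full measure. Lemma A.1 thus applies to $f(t)=(\sqrt{h_x}\,u_x(V+th))_x$, on almost every line in each rational direction $h\ge0$.

*Coordinate directions.* These give $\partial_x\theta=|u_x|^2$. Integration by parts yields $2\mathbb E[V_x\theta]=\mathbb E\psi_x|u_x|^2$, which is the equality in (A.2).

Averaging the last inequality of Lemma A.1 over $s$ gives
$$
\psi_x|u_x|^2\le C(|\theta|+\mathsf M_x\theta),
$$
where $\mathsf M_x$ is the Hardy–Littlewood maximal operator in the variable $V_x$. This operator is bounded on $L^{6/5}$, so
$$
\|\mu\|_{6/5}\le C|B|^{7/3}\,\mathbb E\mu. \tag{A.3}
$$

*Exceptional configurations.* Take $\delta=L^{-1/2}$ and $k=36d$. Let $\mathcal E$ be the event that some site of $B$ has, within distance $2k$, at least $k$ sites of $B$ with $\psi_y<\delta$. Then $\mathbb P(\mathcal E)\le CL^{d-k/2}$. By (A.3) and Hölder's inequality,
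$$
\mathbb E[\mu\mathbf 1_{\mathcal E}]\le CL^{5d/2-k/12}\,\mathbb E\mu\le CL^{-1/2}\,\mathbb E\mu. \tag{A.4}
$$

*Other configurations.* For almost every $V\notin\mathcal E$, choose a rational direction with $\psi_x/2\le h_x\le\psi_x$. The line $V+th$ stays in the open cube for $|t|<1/2$. Let $u'$ be the derivative of $u$ along this line at $t=0$. Lemma A.1 gives $\sum_x\psi_x|u_x'|^2\le8\mu$.

Differentiating $r=0$ gives $((H-E)u')_x=-h_xu_x$ on $B^\circ$. Pair this equation with $\chi u$ and use $r=0$ again. Summing over ordered pairs of neighbours,
$$
\sum_x\chi(x)h_x|u_x|^2=a\sum_{x\sim y}(\chi(y)-\chi(x))\langle u_x,u_y'\rangle .
$$
Only sites within distance $L$ of the centre contribute, and $|\chi(y)-\chi(x)|\le1/L$. Since $L+2k\le2L$, Lemma 2 applies to both $u$ and $u'$ at these sites. It bounds the right side by $CL^{-1}\delta^{-1}\mu=CL^{-1/2}\mu$. Together with (A.4), this proves (A.2). ∎

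### 4. Proof of Proposition 1

Put $\kappa=5^{-d}/12$. Fix $L$ so large that $CL^{-1/2}\le\kappa$ in (A.2). Fix a block and an energy $E_0$.

Let $\mathcal H$ be the Hilbert space of functions $u:[-1,1]^B\to\mathbb R^B$ with norm
$$
\|u\|_{\mathcal H}^2=\mathbb E[\mu+w|r|^2],
$$
where $r$ is taken at $E_0$. By (A.1), this norm is equivalent to the one defined by $\mathbb E[\mu+w|u|^2]$. The functionals $u\mapsto\mathbb E[pu_x]$ are continuous for every polynomial $p$.

Let $R$ be an operator $(Rf)(V')=\mathbb E[R(V',V)f(V)]$ with an antisymmetric polynomial kernel. Then
$$
q_R(u):=\sum_{x\in B}\langle u_x,[R,V_x]u_x\rangle=\mathbb E\,\mathbb E'\big[R(V',V)J_u(V,V')\big]
$$
is a bounded quadratic form of finite rank on $\mathcal H$.

Put $F(V)=\sum_x\chi(x)V_x$ and $R_*(V',V)=F(V')-F(V)$. Since $\ell_x1=-V_x$,
$$
\Big(\sum_x\chi(x)\ell_x+R_*\Big)1=0. \tag{A.5}
$$
Let $\mathcal C$ be the convex cone of forms
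$$
q_R(u)+\sum_i|\mathbb E[p_ir_{y_i}]|^2,
$$
where $R1=0$, the sum is finite, the $p_i$ are polynomials and $y_i\in B^\circ$.

**Claim.** *Some form in $q_{R_*}+\mathcal C$ is bounded below by $-2\kappa\|u\|_{\mathcal H}^2$.*

Suppose not. Then $q_{R_*}+\mathcal C$ is disjoint from the open convex set $\mathcal O$ of compact symmetric operators whose spectrum lies in $(-2\kappa,\infty)$. The Hahn–Banach theorem gives a nonzero symmetric trace-class operator $\omega$ with
$$
\operatorname{tr}(\omega T)\ge\operatorname{tr}\big(\omega(q_{R_*}+q)\big)\qquad(T\in\mathcal O,\ q\in\mathcal C).
$$
The set $\mathcal O$ contains every positive compact operator, so $\omega\ge0$. Because $\mathcal C$ is a cone, $\operatorname{tr}(\omega q)\le0$ for all $q\in\mathcal C$. Now let $T$ be $-3\kappa/2$ times finite-rank projections increasing to the identity. This gives
$$
\operatorname{tr}(\omega q_{R_*})\le-\tfrac32\kappa\operatorname{tr}\omega. \tag{A.6}
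$$

Write $\omega=\sum_n|u^n\rangle\langle u^n|$, and regard $u=(u^n)_n$ as an $\ell^2$-valued function. By (A.1), $u$, $r$ and $J_u$ are integrable. The inequalities on $\mathcal C$ give $\mathbb E[pr_y]=0$ for every polynomial $p$. Hence $r=0$ and $\mathbb E\mu=\operatorname{tr}\omega$.

They also give $q_R(u)=0$ whenever $R1=0$, since both $q_R$ and $-q_R$ lie in $\mathcal C$. Take $R=p\otimes p'-p'\otimes p$ with centred polynomials $p,p'$. We find that the antisymmetric kernel $J_u$ is orthogonal to every product $p(V)p'(V')$. By density of polynomials,
$$
J_u(V,V')=\theta(V)-\theta(V'),\qquad \theta=\mathbb E'J_u.
$$
Lemma A.2 now yields
$$
\operatorname{tr}(\omega q_{R_*})=-2\,\mathbb E[F\theta]\ge-\kappa\operatorname{tr}\omega .
$$
This contradicts (A.6) and proves the claim.

We have $|\mathbb E[pr_y]|^2\le C_p\,\mathbb Ew|r|^2$. The claim therefore supplies a polynomial kernel $\hat R$ that satisfies (A.5) in place of $R_*$, with
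$$
q_{\hat R}(u)\ge-2\kappa\,\mathbb E\mu-C\,\mathbb Ew|r|^2.
$$
Replacing $E_0$ by a nearby $E$ changes $r$ by $(E_0-E)u$. By (A.1), for all $E$ in a neighbourhood $I_0$ of $E_0$, and with $r$ now taken at $E$,
$$
q_{\hat R}(u)\ge-3\kappa\,\mathbb E\mu-C\,\mathbb E|r|^2. \tag{A.7}
$$
There are finitely many block shapes, so one neighbourhood and one constant serve for all of them. By Fubini's theorem, (A.7) also holds when $u$ depends on the variables outside the block.

Define
$$
K_j=\gamma^{-1}\Big(\sum_x\chi_j(x)\ell_x+\hat R_j\Big).
$$
Then $K_j1=0$, and
$$
\langle u,[K,H]u\rangle=\langle u,\psi u\rangle+\gamma^{-1}\sum_jq_{\hat R_j}(u).
$$
The overlap of the blocks is at most $2\cdot5^d\gamma$, and $3\kappa\cdot2\cdot5^d=1/2$. Summing (A.7) over $j$ proves (3). ∎

## References

1. J. T. Bruun and S. N. Evangelou, *Anderson localization and extreme values in chaotic climate dynamics*, arXiv:1911.03998.
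2. Y. V. Fyodorov and N. J. Simm, Nonlinearity **29** (2016).
3. G. Lambert and E. Paquette, Probab. Theory Relat. Fields **173** (2019).
4. F. Augeri and O. Zeitouni, *Maximum of the characteristic polynomial of random Jacobi matrices* (2025).
5. P. Bourgade, P. Lopatto and O. Zeitouni, Geom. Funct. Anal. **35** (2025).
6. G. Lambert, J. Najnudel, E. Paquette and O. Zeitouni, arXiv:2611.38764.
7. A. Ya. Reznikova, Theory Probab. Appl. **25**, 504 (1981).
8. L. Pastur and M. Shcherbina, arXiv:1809.04813.
9. Y. Grinshpon and M. J. White, J. Spectr. Theory **12**, 591 (2022).
10. Y. Grinshpon, J. Spectr. Theory **13**, 133 (2023).
11. Z.-Y. Su, arXiv:2611.31241.
12. M. Kämper, C. Schumacher, F. Schwarzenberger and I. Veselić, arXiv:2602.18214.
13. O. Martin, S. N. Majumdar and L. Foini, arXiv:2610.41393.
14. OpenAI, *Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three*, preprint (2026), github.com/openai/math.
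15. E. Mourre, Commun. Math. Phys. **78** (1981); J. Aguilar and J. M. Combes, Commun. Math. Phys. **22** (1971).
16. J. Agler, J. E. McCarthy and N. J. Young, Ann. of Math. **176** (2012).
17. T. J. Lyons and W. Zheng, Astérisque **157–158** (1988).
18. L. Li and L. Zhang, Duke Math. J. **171** (2022).
19. J.-M. Combes, F. Germinet and A. Klein, J. Stat. Phys. **135** (2009).
20. M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015).
21. M. A. Lifshits, *Gaussian Random Functions* (Kluwer, 1995).
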